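\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\cM}{\mathcal M}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Weights for the maximal operator on Morrey spaces]{A characterization of the weights for the maximal operator on global Morrey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the weights for which the Hardy-Littlewood maximal operator is of strong or of weak type on global weighted Morrey spaces. For the usual spaces, among them those of Samko and Komori-Shirai, the strong type holds if and only if the weight satisfies the Muckenhoupt-type condition of Duoandikoetxea and Rosenthal and has on each cube an $A_p$ majorant of controlled size. We show that the Muckenhoupt-type condition alone does not even give the weak type, for any $p\ge1$. We also show that neither the weak type nor the uniform boundedness of the averaging operators over disjoint cubes gives the strong type. This leads to a negative answer to a question of Nieraeth on Banach function spaces.
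\end{abstract}

\maketitle

\section{Introduction}

A weighted Morrey space is determined by an exponent $1\le p<\infty$, a weight $w$, and a positive function $\varphi$ defined on the cubes of $\rn$. The space $\cM^p(\varphi,w)$ consists of the measurable functions such that
\begin{equation}\label{norm}
\|f\|_{\cM^p(\varphi,w)}:=\sup_Q\left(\frac1{\varphi(Q)}\int_Q|f|^pw\right)^{1/p}<\infty.
\end{equation}
This is the framework of Duoandikoetxea and Rosenthal \cite{DR}, with cubes instead of balls. The most common examples belong to the scale
\begin{equation}\label{scale}
\varphi(Q)=|Q|^\lambda w(Q)^\kappa,\qquad 0\le\kappa\le1,\quad 0<\lambda+\kappa<1.
\end{equation}
It contains the spaces of Samko \cite{Sa09} ($\kappa=0$), those of Komori and Shirai \cite{KS} ($\lambda=0$), and the power case of those of Poelhuis and Torchinsky \cite{PT} ($\kappa=1$).

We want to describe the weights for which the Hardy-Littlewood maximal operator $M$ is bounded on $\cM^p(\varphi,w)$. The natural candidate is the class $A(\cM^p(\varphi))$ of \cite{DR}, defined by
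\begin{equation}\label{A}
\sup_Q\frac{\|\chi_Q\|_{\cM^p(\varphi,w)}\|\chi_Q\|_{\cM^p(\varphi,w)'}}{|Q|}<\infty,
\end{equation}
where the prime denotes the K\"othe dual; earlier conditions of this kind are in \cite{Sa13,Ta15}. Condition \eqref{A} is always necessary. Its analogue for local Morrey spaces is sufficient by \cite[Theorem 6.1]{DR}, which simplifies a result of Nakamura, Sawano and Tanaka \cite{NST}. Lerner \cite{Le23} extended this to spaces defined by cubes centered at a lacunary set, and recorded the global case as an open question.

Several sufficient conditions are known for the global spaces. By \cite[Theorem 5.1]{DR}, it is enough to have \eqref{A} and a local $A_p$ condition for a translate of $w$. For spaces of Samko type, Tanaka \cite{Ta15} attached to each cube an auxiliary weight, normalized by a Choquet integral. He proved that \eqref{A} is sufficient if $w$ and the auxiliary weight satisfy Sawyer's testing condition or an $A_p$ condition with a power bump. He also treated two-weight Morrey inequalities by sequential testing in \cite{Ta16}. More recently Lerner \cite{Le26} showed that the boundedness of $M$ on the K\"othe dual is sufficient. It is not necessary (see \cite[Remark 4.2]{DR}).

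Our main result is in Section \ref{smain}. Let $1<p<\infty$ and let $\varphi$ be as in \eqref{scale}. Then $M$ is bounded on $\cM^p(\varphi,w)$ if and only if \eqref{A} holds and for each cube $Q$ there is a function $v\ge0$ with
\begin{equation}\label{B}
\|v\|_{\cM^1(\varphi,w)'}\le C\varphi(Q)\quad\text{and}\quad
\sup_{R\subset Q}\frac{w(R)^{1/p}\,v^{1-p'}(R)^{1/p'}}{|R|}\le1,
\end{equation}
where $C$ does not depend on $Q$. Moreover, $v$ can be chosen to be the restriction to $Q$ of an $A_p$ weight, with uniformly bounded $A_p$ constant. The idea of an auxiliary weight is Tanaka's. What is new is that such a weight must exist, and that the plain $A_p$ product is enough. The result holds for general $\varphi$ when $w\in A_\infty$. By letting $v$ depend on a family of cubes we also characterize the strong type and the weak type, the latter including $p=1$, in the full generality of \cite{DR}. The sufficiency in the strong case rests on a self-improvement result proved in Section \ref{sself}.

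In Section \ref{sA} we answer the open question in the negative. For each $\varphi$ in \eqref{scale} and each $p\ge1$ there is a weight satisfying \eqref{A} for which $M$ is not even of weak type. For $\lambda\ge0$ we find the exact loss: among the exponents $q\ge p$, condition \eqref{A} guarantees the boundedness on $\cM^q(\varphi,w)$ precisely when $q\ge(p+\lambda)/(1-\kappa)$.

In Section \ref{sstrong} we consider the averaging operators over families of disjoint cubes. On reflexive variable Lebesgue spaces their uniform boundedness is equivalent to the boundedness of $M$, by a theorem of Diening \cite{Di}. We show that this fails on weighted Morrey spaces, and that the weak and the strong type have different classes of weights for every $p>1$. Nieraeth \cite[Section 1.3]{Ni} asked whether Diening's criterion holds on all $r$-convex and $s$-concave Banach function spaces, $1<r\le s<\infty$. Our example implies that it does not.

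\subsection*{Notation}
\begin{itemize}
\item Cubes have sides parallel to the axes, and are open unless they are dyadic or said to be closed. The side length of $Q$ is $\ell(Q)$, and $tQ$ is the concentric cube of side $t\ell(Q)$. Distances are taken in the maximum norm.
\item We write $v(E)=\int_Ev$, $\av f_Q=|Q|^{-1}\int_Qf$ and $Mf(x)=\sup_{Q\ni x}\av{|f|}_Q$.
\item We shorten $\cM^p(\varphi,w)$ to $\cM^p$, and put $\psi(Q)=w(Q)/\varphi(Q)$.
\item The constants in $\lesssim$ and $\sim$ may depend on $n$, $\varphi$, $w$ and the exponents, but not on the cubes or functions being estimated.
\end{itemize}

\section{Preliminary results on weighted Morrey spaces and their K\"othe duals}

The classical facts about $A_p$ weights and maximal functions used without reference are in \cite{GR}.

\subsection{Standing assumptions and first reductions}\label{ssfirst}
As in \cite{DR}, characteristic functions of cubes belong to $\cM^p$, and $\varphi$ is doubling and reverse doubling: $\varphi(2Q)\lesssim\varphi(Q)$, and $\varphi(P)\lesssim(|P|/|Q|)^\epsilon\varphi(Q)$ for $P\subset Q$ and some $\epsilon>0$. Under these assumptions balls and cubes give equivalent norms and the same condition \eqref{A}. We take $w>0$ a.e., which is forced by \eqref{A}. We say that $M$ is of weak type on $\cM^p$ if
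\[
t^pw(\{x\in Q:Mf(x)>t\})\lesssim\varphi(Q)\|f\|_{\cM^p}^p
\]
for all $t>0$ and all $Q$. This implies \eqref{A} (\cite[Theorem 3.1]{DR}).

If the cubes $P$ and $Q$ meet, then $P\cap Q$ lies in a cube $P'\subset Q\cap3P$ of side $\min\{\ell(P),\ell(Q)\}$. Hence, for $f$ supported in $Q$, only subcubes of $Q$ are needed to compute $Mf$ on $Q$ and, up to a constant, the norm \eqref{norm}.

If $w\in A(\cM^p(\varphi))$, then
\begin{equation}\label{tail}
\av{|f|}_R^p\,w(Q)\lesssim\varphi(Q)\|f\|_{\cM^p}^p\quad\text{when }R\cap Q\ne\emptyset,\ \ell(R)\ge\ell(Q).
\end{equation}
Indeed, $\psi(Q)\le\|\chi_{3R}\|_{\cM^p}^p$, and we apply \eqref{A} to $3R$. Conversely, suppose that
\begin{equation}\label{mono}
\psi(P)\lesssim\psi(Q)\qquad\text{for }P\subset Q.
\end{equation}
Then $\|\chi_Q\|_{\cM^p}^p\sim\psi(Q)$, and \eqref{A} is equivalent to the case $R=Q$ of \eqref{tail}.

\subsection{The K\"othe dual of $\cM^1$}
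For $v\ge0$ we write $\|v\|_*=\|v\|_{\cM^1(\varphi,w)'}$. For every $p$ this is the best constant in
\[
\int|f|^pv\le\|v\|_*\|f\|_{\cM^p}^p.
\]
It can be estimated by coverings:
\begin{equation}\label{cover}
v\le w\sum_ic_i\chi_{Q_i},\quad c_i\ge0\quad\Longrightarrow\quad\|v\|_*\le\sum_ic_i\varphi(Q_i).
\end{equation}
Put $\Gamma_p(v,R)=|R|\av{v^{1-p'}}_R^{1-p}$ for $p>1$, and $\Gamma_1(v,R)=|R|\operatorname{ess\,inf}_Rv$. By H\"older's inequality,
\begin{equation}\label{gamma}
\Gamma_p(v,R)\av f_R^p\le\int_Rf^pv\qquad(f\ge0).
\end{equation}
The constant is the best possible even for bounded $f$; for $p>1$ take $f=(v+\epsilon)^{1-p'}$ and let $\epsilon\to0$. The second condition in \eqref{B} says that $w(R)\le\Gamma_p(v,R)$ for $R\subset Q$.

We shall produce weights from vector-valued inequalities by separation, a method that goes back to Maurey and Rubio de Francia (see \cite[Chapter VI]{GR}).

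\begin{lemma}\label{sep}
Let $\Lambda\ge0$ be a superadditive and positively homogeneous functional on the nonnegative functions of $L^\infty(Q_0)$, where $Q_0$ is a cube. Assume that $\Lambda(g)\le K\|g\|_{\cM^1}$, and that $\Lambda(g\chi_{A_k})\to\Lambda(g)$ whenever $\chi_{A_k}\uparrow1$ a.e.\ in $Q_0$. Then there is $0\le v\in L^1(Q_0)$ with $\|v\|_*\le K$ such that $\Lambda(g)\le\int gv$ for all $g$.
\end{lemma}

\begin{proof}
On real $L^\infty(Q_0)$ the functional
\[
g\mapsto\inf_{h\ge0}\big(K\|g+h\|_{\cM^1}-\Lambda(h)\big)
\]
is finite and sublinear. By the Hahn-Banach theorem it dominates a linear functional $L$. The choice $h=0$ gives $L(g)\le K\|g\|_{\cM^1}$. For $g\ge0$, evaluating at $-g$ with $h=g$ gives $L(g)\ge\Lambda(g)\ge0$.

By the Yosida-Hewitt decomposition \cite{YH}, a positive functional on $L^\infty(Q_0)$ can be written as $L(g)=\int gv+L_s(g)$, where $0\le v\in L^1(Q_0)$, $L_s\ge0$, and $L_s(\chi_{A_k})=0$ for some sets with $\chi_{A_k}\uparrow1$ a.e. Thus $\int gv\le K\|g\|_{\cM^1}$ for bounded $g\ge0$, and $\|v\|_*\le K$ by monotone convergence. Finally, $\Lambda(g\chi_{A_k})\le L(g\chi_{A_k})\le\int gv$, and we let $k\to\infty$.
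\end{proof}

\begin{lemma}\label{weights}
Let $1\le p<\infty$, let $\{R_i\}_{i\in I}$ be any family of subcubes of a cube $Q_0$, and let $a_i\ge0$. Assume that
\[
\sum_ia_i\av{f_i}_{R_i}^p\le K\Big\|\sum_if_i^p\Big\|_{\cM^1}
\]
for all finite families of bounded $f_i\ge0$ supported in $Q_0$. Then there is $0\le v\in L^1(Q_0)$ with $\|v\|_*\le K$ and $a_i\le\Gamma_p(v,R_i)$ for every $i$.
\end{lemma}

\begin{proof}
Let $\Lambda(g)$ be the supremum of the left-hand side over the finite families with $\sum_if_i^p\le g$. By Minkowski's inequality, $g\mapsto\av{g^{1/p}}_R^p$ is superadditive, and therefore so is $\Lambda$. The other hypotheses of Lemma \ref{sep} are clear. That lemma gives $a_i\av f_{R_i}^p\le\int f^pv$ for each $i$ and each bounded $f\ge0$ supported in $R_i$.
\end{proof}

\subsection{Relation with $A_\infty$}
For $\varphi$ in \eqref{scale} with $\lambda\ge0$, the next lemma is contained in \cite[Proposition 8.2]{DR}.

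\begin{lemma}\label{ainfty}
Let $\Phi(Q)=w(Q)^\theta|Q|^{1-\theta}/\varphi(Q)$, and assume that for some $0\le\theta<1$ we have $\Phi(P)\lesssim\Phi(Q)$ whenever $P\subset Q$. If $w\in A(\cM^p(\varphi))$, then $w\in A_\infty$. The assumption holds for every $\varphi$ in \eqref{scale}.
\end{lemma}

\begin{proof}
Let $E=\{x\in Q:w(x)\le\epsilon\av w_Q\}$. For $P\subset Q$ we have
\[
w(E\cap P)\le w(P)^\theta(\epsilon\av w_Q|P|)^{1-\theta}.
\]
Hence $\|\chi_E\|_{\cM^p}^p\lesssim(\epsilon\av w_Q)^{1-\theta}\Phi(Q)=\epsilon^{1-\theta}\psi(Q)$. Now \eqref{tail} gives $(|E|/|Q|)^p\lesssim\epsilon^{1-\theta}$ for all $\epsilon>0$, which implies $w\in A_\infty$.

In \eqref{scale} take $\theta=\kappa$ if $\kappa<1$. If $\kappa=1$, then $\lambda<0$ and $w$ is doubling, so that $w(Q)/w(P)\lesssim(|Q|/|P|)^D$ for some $D$. Any $\theta<1$ with $D(1-\theta)\le-\lambda$ works.
\end{proof}

\section{A self-improving inequality for averages}\label{sself}

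To prove that $M$ is bounded, it is enough to treat the case in which each cube averages its own function and the functions are added in $\ell^p$.

\begin{proposition}\label{self}
Let $1<p<\infty$. Assume that
\begin{equation}\label{V}
\Big\|\sup_i\av{f_i}_{R_i}\chi_{R_i}\Big\|_{\cM^p}\lesssim\Big\|\Big(\sum_if_i^p\Big)^{1/p}\Big\|_{\cM^p}
\end{equation}
for all finite sequences of cubes $R_i$ and functions $f_i\ge0$. Then $M$ is bounded on $\cM^p$, and also on $\cM^q$ for some $q\in(1,p)$.
\end{proposition}

Conversely, \eqref{V} obviously holds if $M$ is bounded on $\cM^p$. The stronger inequality with an $\ell^p$ sum on the left is tied to the boundedness of $M$ on both a space and its K\"othe dual, by work of Rutsky described in \cite{Ni}. Steps 3 and 4 below are a dyadic form of an argument of Lerner and P\'erez \cite{LP}. The main point is the logarithmic gain in Step 2.

\begin{proof}
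By monotone convergence, \eqref{V} holds for countable sequences. Since $M$ is dominated by a multiple of the sum of $3^n$ dyadic maximal operators (\cite[Theorem 3.1]{LN}), we fix a dyadic lattice $\mathcal D$ and consider its maximal operator $M^{\mathcal D}$.

For a bounded set $E$ and $0<\eta<1$, let $\mathcal C_\eta(E)$ be the family of maximal cubes $R\in\mathcal D$ with $|E\cap R|>\eta|R|$, and let $H_\eta(E)$ be their union. These cubes are disjoint, cover almost all of $E$, and satisfy $|E\cap R|\le2^n\eta|R|$. This gives the usual reverse weak type inequality: for each $R\in\mathcal D$,
\begin{equation}\label{rev}
R\subset H_\eta(E)\quad\text{or}\quad|H_\eta(E)\cap R|\ge2^{-n}\eta^{-1}|E\cap R|.
\end{equation}
Let $f\ge0$ be bounded with compact support, and define
\[
m_\eta f(x)=\sup_{x\in R\in\mathcal D}(f\chi_R)^*(\eta|R|),
\]
where the star denotes the decreasing rearrangement. Then $\{m_\eta f>t\}=H_\eta(\{f>t\})$, and $m_\eta f$ is again bounded with compact support. Let $N(\eta)$ be the norm of $m_\eta$ on such functions in $\cM^p$. With $E_k=\{f>2^k\}$, $k\in\mathbb Z$, we have
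\begin{equation}\label{levels}
(m_\eta f)^p\sim\sup_k2^{kp}\chi_{H_\eta(E_k)}\sim\sum_k2^{kp}\chi_{H_\eta(E_k)}.
\end{equation}

\textit{Step 1.} Apply \eqref{V} to the cubes $R\in\mathcal C_\eta(E_k)$, $k\in\mathbb Z$, with the functions $2^k\chi_{E_k\cap R}$. Their averages exceed $2^k\eta$, and the sum of their $p$-th powers is at most $2f^p$. By \eqref{levels}, $N(\eta)\lesssim\eta^{-1}$.

\textit{Step 2.} Let $\eta=2^{-J}$ and
\[
g_k=2^k\sum_{j=1}^J2^{-j}\chi_{H_{2^{-j}}(E_k)}.
\]
If $R\in\mathcal C_\eta(E_k)$ and $1\le j\le J$, both alternatives in \eqref{rev} give $2^{-j}|H_{2^{-j}}(E_k)\cap R|\ge2^{-n}\eta|R|$. Therefore $\av{g_k}_R\ge2^{k-n}J\eta$. On the other hand, at each point the sum defining $g_k$ is at most twice its largest term. Hence, by \eqref{levels},
\[
\sum_kg_k^p\lesssim\sum_{j=1}^J2^{-jp}\sum_k2^{kp}\chi_{H_{2^{-j}}(E_k)}\lesssim\sum_{j=1}^J(2^{-j}m_{2^{-j}}f)^p.
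\]
By Step 1 and the triangle inequality, the norm in $\cM^1$ of the right-hand side is $\lesssim J\|f\|_{\cM^p}^p$. We apply \eqref{V} to the same cubes as before, now with the functions $g_k\chi_R$, and obtain $J\eta N(\eta)\lesssim J^{1/p}$. Since $p>1$,
\begin{equation}\label{gain}
\lim_{J\to\infty}2^{-J}N(2^{-J})=0.
\end{equation}

\textit{Step 3.} Let $\eta_1,\eta_2<2^{-n}$. If $|E\cap R|>2^n\eta_1\eta_2|R|$, then $|H_{\eta_2}(E)\cap R|>\eta_1|R|$ by \eqref{rev}. Thus $m_{2^n\eta_1\eta_2}f\le m_{\eta_1}(m_{\eta_2}f)$, and $\Psi(t)=tN(2^{-n}t)$ is submultiplicative on $(0,1)$. By \eqref{gain} there is $t_0<1/2$ with $\Psi(t_0)\le1/2$, so that $\Psi(t_0^l)\le2^{-l}$ for all $l\ge1$. As $N$ is nonincreasing, we get $N(\eta)\lesssim\eta^{\epsilon-1}$, where $t_0^\epsilon=1/2$.

\textit{Step 4.} From $\av f_R=\int_0^1(f\chi_R)^*(\eta|R|)\,d\eta$ we get
\[
M^{\mathcal D}f\le\sum_{j\ge1}2^{-j}m_{2^{-j}}f.
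\]
Since $m_\eta$ commutes with positive powers, its norm on $\cM^q$ is $N(\eta)^{p/q}$. The series of norms converges for every $q\ge1$ with $q>(1-\epsilon)p$. Monotone convergence removes the restrictions on $f$.
\end{proof}

\section{The Hardy-Littlewood maximal operator}\label{smain}

\subsection{One auxiliary weight for each cube}

\begin{theorem}\label{main}
Let $1<p<\infty$. Assume that $\varphi$ is as in \eqref{scale}, or that $\varphi$ is arbitrary and $w\in A_\infty$. The following are equivalent.
\begin{itemize}
\item[(i)] $M$ is bounded on $\cM^p(\varphi,w)$.
\item[(ii)] $w\in A(\cM^p(\varphi))$, and there is $C$ such that for every cube $Q$ some $v\ge0$ satisfies \eqref{B}.
\item[(iii)] $w\in A(\cM^p(\varphi))$, and there is $C$ such that for every cube $Q$ some $u\in A_p(\rn)$ satisfies
\[
[u]_{A_p}\le C,\qquad w\le u\ \text{ a.e.\ on }Q,\qquad\|u\chi_Q\|_{\cM^1(\varphi,w)'}\le C\varphi(Q).
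\]
\end{itemize}
The implications {\rm(iii)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(i)} need neither of the two assumptions.
\end{theorem}

For the necessity we use two lemmas. The first is a local form of a vector-valued inequality of Coifman-Fefferman type (compare \cite{CMP}).

\begin{lemma}\label{vec}
Let $w\in A_\infty$ and $1<q<\infty$. For finitely many cubes $R_i\subset Q$ and bounded functions $f_i\ge0$, put $F=(\sum_if_i^q)^{1/q}$. Then
\[
\sum_iw(R_i)\av{f_i}_{R_i}^q\lesssim\int_Q(MF)^qw.
\]
\end{lemma}

\begin{proof}
Let $h=(w(MF)^{q-1})^{1/2}\chi_Q$. Since $w\in A_\infty$, we have $\av w_R\lesssim\av{w^{1/2}}_R^2$. Therefore, for $R\subset Q$,
\[
\av w_R\av F_R^{q-1}\lesssim\av h_R^2\le\inf_R(Mh)^2.
\]
By H\"older's inequality, $\av{f_i}_R^q\le\av{f_i^qF^{1-q}}_R\av F_R^{q-1}$, where $f_i^qF^{1-q}$ is taken as $0$ on $\{F=0\}$. Using the Fefferman-Stein inequality in the third step,
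\begin{align*}
\sum_iw(R_i)\av{f_i}_{R_i}^q&\lesssim\sum_i\int_{R_i}f_i^qF^{1-q}(Mh)^2\le\int(Mh)^2F\\
&\lesssim\int h^2MF=\int_Q(MF)^qw.\qedhere
\end{align*}
\end{proof}

The second is a version on a cube of Neugebauer's theorem on the insertion of $A_p$ weights \cite{Ne}. We include the proof because we need constants independent of the cube.

\begin{lemma}\label{insert}
Let $w\in A_\infty$ and $1<q<p<\infty$. Let $0\le v\in L^1(Q)$ satisfy $w(R)\le\Gamma_q(v,R)$ for all cubes $R\subset Q$. Then there is $u\in A_p(\rn)$ with $[u]_{A_p}\le C$ and $w\le u\le Cv$ a.e.\ on $Q$, where $C$ does not depend on $Q$ or $v$.
\end{lemma}

\begin{proof}
Choose $s>1$ such that $w$ satisfies a reverse H\"older inequality with exponent $s^2$ and $s^2(p'-1)\le q'-1$. With $W=w^s$ and $V=v^s$ we have
\[
\av{W^s}_R^{1/s}\av{V^{s(1-p')}}_R^{(p-1)/s}\lesssim1\qquad(R\subset Q).
\]
Thus, on the subcubes of $Q$, the pair $(W,V)$ satisfies the two-weight $A_{p_0}$ condition with $p_0=1+(p-1)/s<p$. Likewise $(V^{1-p'},W^{1-p'})$ satisfies the $A_{p_1}$ condition with $p_1=1+(p'-1)/s<p'$. These conditions give the corresponding weak type inequalities on $Q$. Interpolating with $L^\infty$, we obtain the boundedness of
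\[
M:L^p(Q,V)\to L^p(Q,W),\qquad M:L^{p'}(Q,W^{1-p'})\to L^{p'}(Q,V^{1-p'}),
\]
functions on $Q$ being extended by zero. Hence the sublinear operator
\[
Sh=\big(V^{-1/p}M(|h|^pW^{1/p})\big)^{1/p}+\big(W^{1/p}M(|h|^{p'}V^{-1/p})\big)^{1/p'}
\]
is bounded on $L^{pp'}(Q)$, with $\|S\|\lesssim1$. The function $h=\sum_{k\ge0}(2\|S\|)^{-k}S^k\chi_Q$ is in $L^{pp'}(Q)$ and satisfies $h\ge1$ and $Sh\le2\|S\|h$.

The functions $g_1=h^pW^{1/p}$ and $g_2=h^{p'}V^{-1/p}$ are in $L^1(Q)$ by H\"older's inequality, and a.e.\ on $Q$
\[
h^pW^{1/p}\le Mg_1\lesssim h^pV^{1/p},\qquad h^{p'}V^{-1/p}\le Mg_2\lesssim h^{p'}W^{-1/p}.
\]
It follows that $W\lesssim Mg_1(Mg_2)^{1-p}\lesssim V$ on $Q$. By the Coifman-Rochberg theorem, $u_j=(Mg_j)^{1/s}$ is in $A_1(\rn)$ with a constant depending only on $n$ and $s$. A suitable multiple of $u_1u_2^{1-p}$ is the required weight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
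(iii)$\Rightarrow$(ii). For $R\subset Q$ we have $w(R)\le u(R)\lesssim\Gamma_p(u,R)$. Take as $v$ a multiple of $u\chi_Q$.

(ii)$\Rightarrow$(i). By Proposition \ref{self} it suffices to check \eqref{V}. Let $F=(\sum_if_i^p)^{1/p}$, fix a cube $Q$, and discard the cubes $R_i$ that do not meet $Q$. If $\ell(R_i)\ge\ell(Q)$, then $\av{f_i}_{R_i}^pw(Q)\lesssim\varphi(Q)\|F\|_{\cM^p}^p$ by \eqref{tail}, uniformly in $i$. The other cubes lie in $3Q$. If $v$ is the function associated to $3Q$, then \eqref{gamma} gives
\[
\sum_{R_i\subset3Q}w(R_i)\av{f_i}_{R_i}^p\le\int F^pv\lesssim\varphi(3Q)\|F\|_{\cM^p}^p.
\]
Since $\varphi$ is doubling, the two estimates prove \eqref{V}.

(i)$\Rightarrow$(iii). We know that $w\in A(\cM^p(\varphi))$, and $w\in A_\infty$ by assumption or by Lemma \ref{ainfty}. By Proposition \ref{self}, $M$ is bounded on $\cM^q$ for some $1<q<p$. Fix $Q$. For cubes $R_i\subset Q$, Lemma \ref{vec} gives
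\[
\sum_iw(R_i)\av{f_i}_{R_i}^q\lesssim\varphi(Q)\Big\|\sum_if_i^q\Big\|_{\cM^1}.
\]
Apply Lemma \ref{weights} to the family of all the subcubes of $Q$. We get $v$ with $\|v\|_*\lesssim\varphi(Q)$ and $w(R)\le\Gamma_q(v,R)$ for all $R\subset Q$. Lemma \ref{insert} provides $u$.
\end{proof}

\begin{remark}\label{rmono}
In the scale \eqref{scale}, the condition $w\in A(\cM^p(\varphi))$ in (ii) and (iii) can be replaced by the elementary condition \eqref{mono}. Indeed, \eqref{mono} is automatic for $\lambda\le0$ and follows from \eqref{A} for $\lambda>0$ (\cite[Proposition 8.2(a)]{DR}). Under \eqref{mono}, inequality \eqref{gamma} and Lemma \ref{weights} show that \eqref{A} is equivalent to \eqref{B} with the supremum reduced to the single cube $R=Q$. What \eqref{A} lacks is therefore that the same $v$ should serve for all the subcubes of $Q$.
\end{remark}

\begin{remark}
The theorem gives no formula for $u$, but in concrete cases \eqref{cover} makes (iii) easy to check. Let $\varphi(Q)=|Q|^\lambda$ and $0\le d<n\lambda$. Let $E\ne\emptyset$ be a closed set such that each $E\cap Q$ can be covered by $C2^{jd}$ cubes of side $2^{-j}\ell(Q)$, $j\ge0$. Put $\delta=\dist(\cdot,E)$ and $w=\delta^\beta$. Then, for $p>1$, $M$ is bounded on $\cM^p$ if
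\[
0\le\beta<(n-d)(p-1)+n\lambda-d.
\]
To see this, let $D_Q=\ell(Q)+\dist(Q,E)$. For $0\le\gamma<n-d$ the covering property gives $\av{\delta^{-\gamma}}_Q\lesssim D_Q^{-\gamma}$. Hence $\delta^{-\gamma}\in A_1$ and $\av w_Q\sim D_Q^\beta$, and \eqref{mono} holds. Choose $0\le\alpha<n\lambda-d$ with $0\le\beta-\alpha<(n-d)(p-1)$. Then $u=D_Q^\alpha\delta^{\beta-\alpha}$ is in $A_p$ and majorizes $w$ on $Q$. By \eqref{cover}, $\|u\chi_Q\|_*\lesssim\varphi(Q)\sum_j2^{j(\alpha+d-n\lambda)}\lesssim\varphi(Q)$.

For $E=\{0\}$ this is the sharp upper bound for power weights of \cite{Ta15}. If $E$ is a $d$-regular Cantor set and $\beta\ge(n-d)(p-1)$, then $w^{1-p'}$ is not integrable near any point of $E$, and \cite[Theorem 5.1]{DR} does not apply.
\end{remark}

\subsection{General spaces and the weak type}
For arbitrary $\varphi$ we cannot drop $A_\infty$ from Theorem \ref{main}. If $w$ is doubling and $\varphi(Q)=w(Q)$, then $\cM^p=L^\infty$ and (i) holds, while (iii) gives $u(Q)\lesssim w(Q)$ and forces a reverse H\"older inequality on $w$. The next result uses only the standing assumptions.

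\begin{theorem}\label{general}
(a) Let $1<p<\infty$. Then $M$ is bounded on $\cM^p(\varphi,w)$ if and only if there is $C$ with the following property. Given a cube $Q$, finitely many cubes $R_i$, and disjoint measurable sets $E_i\subset Q\cap R_i$, there is $v\ge0$ with $\|v\|_*\le C\varphi(Q)$ and
\[
w(E_i)\le\Gamma_p(v,R_i)\quad\text{for every }i.
\]

(b) Let $1\le p<\infty$. Then $M$ is of weak type on $\cM^p(\varphi,w)$ if and only if there is $C$ with the following property. Given a cube $Q$ and finitely many disjoint cubes $R_i$, there is $v\ge0$ with $\|v\|_*\le C\varphi(Q)$ and
\[
w\Big(Q\cap\bigcup_i3R_i\Big)\le\sum_i\Gamma_p(v,R_i).
\]
\end{theorem}

\begin{proof}
(a) Let $F=(\sum_if_i^p)^{1/p}$. We have $\sum_iw(E_i)\av{f_i}_{R_i}^p\le\int_Q(MF)^pw$, so the necessity follows from Lemma \ref{weights}. For the sufficiency, split $Q\cap\bigcup_iR_i$ into disjoint sets $E_i\subset R_i$ on which the supremum in \eqref{V} equals $\av{f_i}_{R_i}$. By \eqref{gamma},
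\[
\sum_iw(E_i)\av{f_i}_{R_i}^p\le\int F^pv\le C\varphi(Q)\|F\|_{\cM^p}^p.
\]
This is \eqref{V}, and Proposition \ref{self} applies.

(b) Assume the weak type and put $\Lambda(g)=w(Q\cap\bigcup_i3R_i)\min_i\av{g^{1/p}}_{R_i}^p$. This functional is superadditive. Since $M(g^{1/p})\ge3^{-n}\av{g^{1/p}}_{R_i}$ on $3R_i$, we have $\Lambda(g)\lesssim\varphi(Q)\|g\|_{\cM^1}$. Let $v$ be given by Lemma \ref{sep} on a cube containing all the $R_i$. Take $g=\sum_if_i^p\chi_{R_i}$, where $f_i\ge0$ is bounded and $\av{f_i}_{R_i}=1$. The infimum over the $f_i$ gives the condition.

Conversely, let $K$ be a compact subset of $Q\cap\{Mf>t\}$. By Vitali's lemma there are finitely many disjoint cubes $R_i$ with $\av{|f|}_{R_i}>t$ and $K\subset\bigcup_i3R_i$. Then
\[
t^pw(K)\le\sum_i\Gamma_p(v,R_i)\av{|f|}_{R_i}^p\le\int|f|^pv\le C\varphi(Q)\|f\|_{\cM^p}^p.\qedhere
\]
\end{proof}

\section{The condition $A(\cM^p(\varphi))$ is not sufficient}\label{sA}

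In the rest of the paper $\varphi$ is as in \eqref{scale}. We write
\[
p^*=\frac{p+\lambda}{1-\kappa},
\]
with $p^*=\infty$ if $\kappa=1$. Since $\lambda+p\kappa>0$, we have $p^*>p$. The weights constructed in this section and the next are doubling, and all the standing assumptions hold for them.

\begin{theorem}\label{counterA}
Let $1\le p\le q<p^*$. There is $w\in A(\cM^p(\varphi))$ such that $M$ is not of weak type on $\cM^q(\varphi,w)$.
\end{theorem}

The weight has a zero of power type at each point of a discrete Cantor set. Each zero is admissible on its own. The zeros are too few to affect \eqref{A}, but numerous enough for the norm on large cubes to behave like a weighted Lebesgue norm.

\begin{proof}
\textit{The weight.} Fix $b$ with $q<b<p^*$. Take $t<1$ so close to $1$ that $\gamma=\lambda+\kappa t$ satisfies $0<\gamma<t$. Since $1-(t-\gamma)/p\ge1-t+\gamma>\gamma$, we can choose $d$ with
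\[
\gamma<d<\min\Big\{t,\,1-\frac{t-\gamma}p\Big\}.
\]
Let $T=2^{1/d}>2$ and
\[
Z_k=\Big\{\sum_{i=0}^{k-1}a_iT^i:a_i\in\{0,1\}\Big\}^n,\qquad Z=\bigcup_kZ_k.
\]
Two of these sums whose highest differing digit is the $i$-th are at distance at least $((T-2)T^i+1)/(T-1)$. Hence distinct points of $Z$ are at distance at least $1$. Moreover, $Z$ is a union of translates of $Z_k$, of which a cube of side $T^k$ meets a bounded number, and for $j\le k$ the set $Z_k$ consists of $2^{n(k-j)}$ translates of $Z_j$. With $\mu(x)=\max\{1,x\}^d$, it follows that
\begin{equation}\label{count}
Z\cap Q\text{ is covered by at most }C\frac{\mu(|Q|)}{\mu(x)}\text{ cubes of volume }x\le|Q|.
\end{equation}
Define
\[
\omega(r)=\min\{r^{n(b-1)},r^{n(t-1)}\},\qquad w(x)=\omega(\dist(x,Z)).
\]

\textit{Averages of $w$.} Let $D_Q=\ell(Q)+\dist(Q,Z)$. We claim that
\begin{equation}\label{avw}
\av w_Q\sim\omega(D_Q).
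\end{equation}
Call $Q$ remote if $\dist(Q,Z)\ge\ell(Q)$. In that case $w\sim\omega(D_Q)$ on $Q$. If $Q$ is not remote, let $\mathcal W(Q)$ be the family of its maximal remote dyadic subcubes. They partition $Q$ up to a null set and satisfy $D_P\sim\ell(P)$. By \eqref{count}, at most $C\mu(|Q|)/\mu(x)$ of them have volume $x$.

Let $\alpha_0>0$ and $\alpha_1>d$, and put $\Theta(x)=x^{\alpha_0}$ for $x\le1$ and $\Theta(x)=x^{\alpha_1}$ for $x\ge1$. Since $\Theta/\mu$ grows at least like a positive power, a geometric sum gives
\begin{equation}\label{whitney}
\sum_{P\in\mathcal W(Q)}\Theta(|P|)\lesssim\Theta(|Q|).
\end{equation}
The choice $(\alpha_0,\alpha_1)=(b,t)$ gives the upper bound in \eqref{avw}. The choice $\alpha_0=\alpha_1=t$, together with $\sum_P|P|=|Q|$, shows that some $P\in\mathcal W(Q)$ has $|P|\sim|Q|$. This gives the lower bound.

By \eqref{avw}, $w$ and $\varphi$ are doubling. For $P\subset Q$ we have $1/2\le D_Q/D_P\le\ell(Q)/\ell(P)$. Since $r^{n(1-t)}\omega(r)$ is nondecreasing, we get $\av w_P\lesssim(|Q|/|P|)^{1-t}\av w_Q$. Therefore
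\[
\frac{\varphi(P)}{\varphi(Q)}\lesssim\Big(\frac{|P|}{|Q|}\Big)^\gamma,\qquad\frac{\psi(P)}{\psi(Q)}\lesssim\Big(\frac{|P|}{|Q|}\Big)^{t-\gamma}.
\]
Thus \eqref{mono} and the standing assumptions hold.

\textit{The condition $A(\cM^p(\varphi))$.} By \eqref{mono} we have to prove that
\begin{equation}\label{dualnorm}
\int_Q|f|\lesssim|Q|\psi(Q)^{-1/p}\|f\|_{\cM^p}.
\end{equation}
For remote cubes this is H\"older's inequality, because $w$ is essentially constant on them. For cubes with $D_P\sim\ell(P)$, \eqref{avw} gives $|P|\psi(P)^{-1/p}\sim\Theta(|P|)$ with
\[
\alpha_0=1-\frac{b(1-\kappa)-\lambda}p,\qquad\alpha_1=1-\frac{t-\gamma}p.
\]
Here $\alpha_0>0$ because $b<p^*$, and $\alpha_1>d$. If $Q$ is not remote, we add the estimates for the cubes of $\mathcal W(Q)$, and \eqref{whitney} gives \eqref{dualnorm}.

\textit{Failure of the weak type.} For $0<\epsilon\le1$ let $F_\epsilon$ be the union of the cubes of volume $\epsilon$ centered at the points of $Z_k$. These cubes are disjoint and each has $w$-measure $\sim\epsilon^b$. Let $Q_k\supset F_1$ be a cube of side $\sim T^k$, so that $Z_k$ has $2^{nk}\sim|Q_k|^d$ points.

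Let $P\subset Q_k$ be a cube that meets $F_\epsilon$. If $|P|\ge1$, then $\varphi(P)\sim|P|^\gamma$, and $w(F_\epsilon\cap P)\lesssim\epsilon^b|P|^d$ by \eqref{count}. If $|P|\le1$, then $\psi(P)\le1$ because $w\le1$. Since $d>\gamma$,
\[
\|\chi_{F_\epsilon}\|_{\cM^q}^q\lesssim1+\epsilon^b|Q_k|^{d-\gamma}.
\]
On the other hand, $M\chi_{F_\epsilon}\ge\epsilon$ on $F_1$, and $w(F_1)/\varphi(Q_k)\sim|Q_k|^{d-\gamma}$. The weak type on $\cM^q$ would imply
\[
\epsilon^q|Q_k|^{d-\gamma}\lesssim1+\epsilon^b|Q_k|^{d-\gamma}.
\]
Letting $k\to\infty$ we get $\epsilon^q\lesssim\epsilon^b$, which fails for small $\epsilon$.
\end{proof}

\begin{remark}
For $\lambda\ge0$ the range of $q$ is sharp. By \cite[Propositions 2.3 and 8.2(b)]{DR}, a weight in $A(\cM^p(\varphi))$ belongs to $A(\cM^q(\varphi))$ for $q\ge p$, and also to $A_{p^*}$. For $q\ge p^*$ the boundedness of $M$ on $\cM^q$ follows from \cite[Theorem 5.1]{DR}, or from Theorem \ref{main} with $u=w$.
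\end{remark}

\section{Averaging operators over disjoint cubes}\label{sstrong}

For a family $\mathcal P$ of disjoint cubes let $T_{\mathcal P}f=\sum_{P\in\mathcal P}\av f_P\chi_P$. Condition \eqref{A} expresses the uniform boundedness of these operators when $\mathcal P$ has one element. Allowing all the families $\mathcal P$ is still not enough.

\begin{theorem}\label{counterS}
Let $1<p\le q<p^*$. There is a weight $w$ with the following properties.
\begin{itemize}
\item[(a)] The operators $T_{\mathcal P}$ are uniformly bounded on $\cM^p(\varphi,w)$, and $M$ is of weak type on $\cM^p(\varphi,w)$.
\item[(b)] $M$ is not bounded on $\cM^q(\varphi,w)$.
\end{itemize}
\end{theorem}

\begin{proof}
\textit{The weight.} Fix $b$ with $q<b<p^*$, and put
\[
s=\lambda+\kappa,\qquad\tau=3^{-n},\qquad a=\tau^{\lambda+\kappa b}.
\]
All three numbers are in $(0,1)$. For an integer $k\ge2$ let $m=(3^n-1)k^n$, and define $\theta$ by $a+m\theta^s=1$. As $k\to\infty$, both $\theta$ and $m\theta$ tend to $0$. Since $b<p^*$ and $p>1$, we can fix $k$ so large that $\theta\le\frac12(3k)^{-n}$ and
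\[
\rho:=\tau^{1-\frac{b(1-\kappa)-\lambda}p}+(1-a)\theta^{(1-s)/p'}<1.
\]

We build a tree $\mathcal T$ of closed cubes with root $Q_0=[0,1]^n$. Given $Q\in\mathcal T$, divide $Q\setminus\frac13Q$ into $m$ cubic cells of side $\ell(Q)/(3k)$. The children of $Q$ are $\frac13Q$ and the $m$ cubes of volume $\theta|Q|$ concentric with the cells, which we call satellites. The children are disjoint and lie in the interior of $Q$. Let $G(Q)$ be $Q$ minus its children. Then $|G(Q)|\sim|Q|$, and the sets $G(Q)$ partition $Q_0$ up to a null set.

Define $h(Q_0)=1$, $h(\frac13Q)=\tau^{b-1}h(Q)$, and $h(Q')=h(Q)$ for the satellites $Q'$ of $Q$. Put
\[
w=h(Q)\ \text{ on }G(Q),\qquad w=1\ \text{ outside }Q_0.
\]
For $Q\in\mathcal T$ let
\[
\nu(Q)=|Q|^sh(Q)^\kappa,\qquad\sigma(Q)=|Q|^{1/p'}\big(\nu(Q)/h(Q)\big)^{1/p}.
\]
Then $\nu(\frac13Q)=a\nu(Q)$, and the sums over the children $Q'$ of $Q$ are
\begin{equation}\label{children}
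\sum_{Q'}\nu(Q')=\nu(Q),\qquad\sum_{Q'}\sigma(Q')=\rho\,\sigma(Q).
\end{equation}
In particular, $\nu$ extends to a probability measure on the limit set of $\mathcal T$.

\textit{Arbitrary cubes.} Suppose that a cube $P$ meets $\frac13Q$ and is not contained in $Q\in\mathcal T$. In some coordinate the projection of $P$ contains an outer third of that of $Q$. In the other coordinates the two projections overlap in length at least $\ell(Q)/3$. Thus $P$ contains the interior of a cell of $Q$, and
\begin{equation}\label{capture}
|P\cap Q|\gtrsim|Q|,\qquad\nu(P\cap Q)\gtrsim\nu(Q),\qquad w(P\cap Q)\gtrsim h(Q)|Q|.
\end{equation}

For a cube $P$ let $\widehat P$ be the smallest cube of $\mathcal T$ containing it, and let $h_P=h(\widehat P)$. If there is none, put $\widehat P=\rn$ and $h_P=1$. Then $w\le h_P$ a.e.\ on $P$. Let $\mathcal F(P)$ consist of the maximal cubes among those $Q\in\mathcal T$ with $Q\subsetneq\widehat P$ and $P\cap\frac13Q\ne\emptyset$. They are disjoint and satisfy \eqref{capture}.

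In the chain of $\mathcal T$ going from $\widehat P$ down to a cube of $\mathcal F(P)$, every step after the first is to a satellite, by maximality. The same is true of the chain going down to a point of $P\setminus\bigcup\mathcal F(P)$. Hence
\begin{equation}\label{heights}
h(Q)\sim h_P\ \text{ for }Q\in\mathcal F(P),\qquad w\sim h_P\ \text{ a.e.\ on }P\setminus\bigcup\mathcal F(P).
\end{equation}
From \eqref{capture} and \eqref{heights} we get $w(P)\sim h_P|P|$. In particular $w\lesssim\av w_P$ a.e.\ on $P$, so $w$ is in $A_\infty$ and is doubling. Also
\[
\varphi(P)\sim|P|^sh_P^\kappa,\qquad\psi(P)\sim|P|^{1-s}h_P^{1-\kappa}.
\]
Since $h_P$ is nondecreasing in $P$, \eqref{mono} and the standing assumptions hold. For $Q\in\mathcal T$ we have $\varphi(Q)\sim\nu(Q)$.

Let $P\subset Q_0$. It is not contained in any child of $\widehat P$. So, if it meets a grandchild of $\widehat P$, its side is at least the distance from that grandchild to the boundary of its parent, and $|P|\sim|\widehat P|$. Therefore
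\begin{equation}\label{dich}
\varphi(P)\sim\nu(\widehat P),\quad\text{or $P$ meets no grandchild of $\widehat P$}.
\end{equation}
In the second case $\nu(P)=0$. Using the reduction to subcubes of Subsection \ref{ssfirst}, we conclude that
\begin{equation}\label{frost}
\nu(P)\lesssim\varphi(P)\qquad\text{for every cube }P.
\end{equation}

\textit{Proof of (a).} Let $f\ge0$ with $\|f\|_{\cM^p}\le1$. For $Q\in\mathcal T$, H\"older's inequality gives $\int_{G(Q)}f\lesssim\sigma(Q)$. Summing over the descendants of $Q$ and using \eqref{children} with $\rho<1$, we get $\int_Qf\lesssim\sigma(Q)$. For any cube $P$, \eqref{capture} and \eqref{heights} now yield
\[
h_P^{1/p}\int_Pf\lesssim|P|^{1/p'}\Big(\int_Pf^pw\Big)^{1/p}+\sum_{Q\in\mathcal F(P)}|P\cap Q|^{1/p'}\nu(P\cap Q)^{1/p}.
\]
The last sum is at most $|P|^{1/p'}\nu(P)^{1/p}$. Thus
\begin{equation}\label{key}
\av f_P^p\,w(P)\lesssim\int_Pf^pw+\nu(P).
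\end{equation}
The right-hand side is a measure evaluated at $P$. By \eqref{frost}, for every cube $R$ and every family $\mathcal P$ of disjoint cubes,
\begin{equation}\label{disj}
\sum_{P\in\mathcal P,\ P\subset3R}\av f_P^p\,w(P)\lesssim\varphi(R).
\end{equation}
The case $\mathcal P=\{R\}$ and \eqref{mono} show that $w\in A(\cM^p(\varphi))$. Hence \eqref{tail} controls the averages over the cubes that meet $R$ and are not contained in $3R$. Together with \eqref{disj} this gives $\int_R(T_{\mathcal P}f)^pw\lesssim\varphi(R)$. The weak type follows from the same two estimates, by Vitali's lemma and the doubling property of $w$.

\textit{Proof of (b).} Let $L$ be a positive integer and $N=\lfloor a^{-L}\rfloor$. Let $\mathcal T_N$ consist of the first $N$ generations of $\mathcal T$. For $R\in\mathcal T_N$ put $R_L=3^{-L}R\in\mathcal T$, and define $c_R>0$ by $c_R^qh(R_L)|R_L|=\nu(R_L)$. Equivalently,
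\[
c_R^q\,\tau^{bL}h(R)|R|=a^L\nu(R).
\]
Let
\[
f_L=\sum_{R\in\mathcal T_N}c_R\chi_{G(R_L)},\qquad g_L=\sum_{R\in\mathcal T_N}\tau^Lc_R\chi_{G(R)}.
\]
In each sum the sets are disjoint. Since $\av{f_L}_R\gtrsim\tau^Lc_R$, we have $Mf_L\gtrsim g_L$. Each generation has total $\nu$-measure $1$, so
\begin{equation}\label{IL}
I_L:=\int_{Q_0}g_L^qw\sim\tau^{(q-b)L}a^LN\sim\tau^{(q-b)L}\to\infty\quad\text{as }L\to\infty.
\end{equation}

It remains to see that $\|f_L\|_{\cM^q}\lesssim1$ uniformly in $L$. For $Q\in\mathcal T$,
\[
\int_Qf_L^qw\le\sum_{R\in\mathcal T_N,\ R_L\subset Q}\nu(R_L).
\]
The terms with $R\subset Q$ add up to at most $Na^L\nu(Q)\le\nu(Q)$. In the other terms $R_L\subset Q\subsetneq R$, so the cubes $R_L$ are distinct cubes of the form $3^{-j}Q$, $j\ge0$. These terms add up to at most $\nu(Q)/(1-a)$. Thus $\int_Qf_L^qw\lesssim\nu(Q)$.

Now let $P\subset Q_0$ be any cube. In the first case of \eqref{dich} we get $\int_Pf_L^qw\lesssim\nu(\widehat P)\sim\varphi(P)$. In the second case $P$ is covered by $G(\widehat P)$ and the sets $G(Q')$ of the children $Q'$ of $\widehat P$. On these sets
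\[
f_L^qw\lesssim\frac{\nu(\widehat P)}{|\widehat P|}\le|P|^{s-1}h_P^\kappa\sim\frac{\varphi(P)}{|P|}.
\]
So $\int_Pf_L^qw\lesssim\varphi(P)$ again, and (b) is proved.
\end{proof}

The spaces just constructed are $p$-convex. To answer Nieraeth's question we need a space that is also concave, and it is obtained from the K\"othe dual.

\begin{corollary}
For every $2<r<\infty$ there is a $2$-convex and $r$-concave Banach function space $Y$ on $\rn$ on which the operators $T_{\mathcal P}$ are uniformly bounded and $M$ is unbounded.
\end{corollary}

\begin{proof}
Define $p$ by $2p'=r$, and let $X=\cM^p(\varphi,w)$ be given by Theorem \ref{counterS} with $q=p$. Put $\|y\|_Y=\||y|^2\|_{X'}^{1/2}$. Since $X$ is $p$-convex, $X'$ is $p'$-concave, and $Y$ is $2$-convex and $2p'$-concave (see \cite[Section 1.d]{LT}). The operators $T_{\mathcal P}$ are self-adjoint, hence uniformly bounded on $X'$. They are uniformly bounded on $Y$ because $|T_{\mathcal P}y|^2\le T_{\mathcal P}(|y|^2)$.

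With the notation of the previous proof, let $y=(g_L^{p-1}w)^{1/2}$. H\"older's inequality on $Q_0$ gives $\|y\|_Y^2\lesssim I_L^{1/p'}$. For $R\in\mathcal T_N$ the function $y$ is constant on $G(R)$, and therefore $(My)^2\gtrsim(\tau^Lc_R)^{p-1}h(R)$ on $R$. It follows that
\[
\|My\|_Y^2\gtrsim\int f_L(My)^2\gtrsim\sum_{R\in\mathcal T_N}(\tau^Lc_R)^ph(R)|R|\sim I_L.
\]
By \eqref{IL}, $M$ is not bounded on $Y$.
\end{proof}

\end{document}
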